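# Direct summands of regular rings: an idempotent and a dual basis

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give short proofs of the three main theorems of Àlvarez Montaner, Huneke and Núñez-Betancourt on a direct summand $R$ of a regular ring $S$. The two theorems on $D$-modules follow because $D_R$ is a corner $eEe$ of a ring $E$ containing $D_S$. The theorem on $F$-jumping numbers follows from an exact formula for the test ideals of $R$, whose proof uses no differential operators. An elementary argument gives the rational coefficients in the Bernstein–Sato equation, including for formal power series.

## 1. Introduction

A subring $R\subseteq S$ is a *direct summand* if $S=R\oplus C$ as $R$-modules. For a commutative algebra $T$ over a field $K$, let $D_T$ be Grothendieck's ring of $K$-linear differential operators. We write $\ell$ for length.

We prove Theorems A, B and C of [AHN].

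**Theorem A.** *Let $K$ be a field, let $S$ be $K[x_1,\dots,x_n]$ or $K[[x_1,\dots,x_n]]$, and let $R$ be a $K$-subalgebra that is a direct summand of $S$. For every $f\in R$, every ideal $I\subseteq R$ and every $i$,*
$$\ell_{D_R}(R_f)\le \ell_{D_S}(S_f)<\infty,\qquad \ell_{D_R}\big(H^i_I(R)\big)\le \ell_{D_S}\big(H^i_{IS}(S)\big)<\infty .$$

**Theorem B.** *Suppose in addition that $\operatorname{char}K=0$ and $f\neq0$. There are $\delta(s)\in D_R[s]$ and $0\ne b(s)\in\mathbb Q[s]$ such that*
$$\delta(t)f^{t+1}=b(t)f^t\qquad\text{for all }t\in\mathbb Z. \tag{1}$$
*The $D_R$-module $R_f$ is cyclic. The Bernstein–Sato polynomial of $f$ in $R$ divides that of $f$ in $S$.*

Here the Bernstein–Sato polynomial is the monic generator of the ideal of all $b\in K[s]$ for which (1) has a solution $\delta$.

**Theorem C.** *Let $S$ be an $F$-finite regular domain, let $R$ be an $F$-finite direct summand of $S$, and let $I\subseteq R$ be an ideal. Every $F$-jumping number of $I$ is an $F$-jumping number of $IS$. Hence the $F$-jumping numbers of $I$ are rational and have no accumulation point. In particular, the $F$-pure threshold of a nonzero proper ideal is rational.*

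### Results we quote

Like [AHN], we start from the established theory of the regular ring $S$.

* **(R1)** For $S$ as in Theorem A, every $S_f$ has finite length over $D_S$. See [Be, Bj] in characteristic zero and [Bo, Ly] in characteristic $p$. By the Čech complex, every local cohomology module of $S$ then has finite length.
* **(R2)** For $S$ as in Theorem B and $0\neq f\in S$, equation (1) holds for some $\delta\in D_S[s]$ and some $0\ne b\in K[s]$ [Be, Bj].
* **(R3)** In an $F$-finite regular domain, the $F$-jumping numbers of an ideal are rational and have no accumulation point [ST1, Theorem B].
* **(R4)** The Frobenius map of a regular ring of characteristic $p$ is flat [Ku].

None of these statements concerns direct summands. Apart from them we use only the standard facts recalled with the definitions below. We use no result of [AHN].

### Previous proofs and what is new

**Theorems A and B.** The known proof develops a theory of *differential direct summands* and their morphisms [AHN, Definitions 3.2 and 3.5]. It has three main steps:

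1. An induction on order shows that operators descend from $S$ to $R$ (Lemma 3.1).
2. A second induction shows that this descent is compatible with localization (Proposition 3.6).
3. The compatibility is carried through kernels, images and cokernels (Lemma 3.7).

This is the simplest proof I know of in the literature. The same formalism is extended in [A+] and is still used in [Le].

We replace it by one observation. Regard $S$ only as an $R$-module. Then the projection onto $R$ is itself a differential operator, of order zero. The projection and $D_S$ therefore lie in a single ring, which acts on localizations and on local cohomology. Neither of the two definitions, and none of the three steps, is needed.

The operators on $R$ that we obtain are those of [Sm, Proposition 3.1] and [AHN]. The final comparison of submodules, which corresponds to [AHN, Lemma 3.3], becomes the standard argument for an idempotent [Gr, §6.2].

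**Theorem C.** The proof in [AHN, Lemmas 4.10 and 4.11] converts an equality of Cartier images in $S$ into an equality of modules over differential operators of finite level. It descends that equality to $R$ and converts back using $F$-purity. A later approach to discreteness and rationality uses a theory of differential thresholds [JNQ]. We instead prove directly the stronger statement
$$\tau_R(I^\lambda)=\sum_{\psi\in\operatorname{Hom}_R(S,R)}\psi\big(\tau_S((IS)^\lambda)\big). \tag{2}$$
Transformation rules of this kind are known for finite extensions [ST2, ES, CS]. A contraction formula is known under the additional hypothesis of Cartier extensibility [A+]. I have not found (2) for arbitrary direct summands in the literature.

**Rational coefficients.** In [AHN], the assertion $b\in\mathbb Q[s]$ comes from the Malgrange–Kashiwara theorem on rationality of roots. Kashiwara's proof [Ka] uses resolution of singularities, and [AHN] quotes the theorem only for polynomials and convergent series. Section 4 replaces it by an elementary argument that also covers the formal power series in Theorem B.

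## 2. An idempotent: Theorems A and B

### Standard facts on differential operators

We recall the definitions of [EGA, §16.8]. A $K$-linear map $\delta:M\to N$ between $R$-modules is a *differential operator of order at most $m$* if all its $(m+1)$-fold commutators with elements of $R$ vanish. The $R$-linear maps are the operators of order zero. Sums and composites of differential operators are differential operators.

The action of operators on localizations comes from the following standard fact. We include its proof.

> If $f\in R$ acts invertibly on $N$, every differential operator $M\to N$ extends uniquely to a differential operator $M_f\to N$.

Let $P=(R\otimes_KR)/\Delta^{m+1}$, where $\Delta$ is the kernel of multiplication. An operator of order at most $m$ is the same as a left $R$-linear map $P\otimes_RM\to N$, by the rule $a\otimes b\otimes x\mapsto a\delta(bx)$. The module $P\otimes_RM_f$ is obtained from $P\otimes_RM$ by inverting $1\otimes f$. Since $1\otimes f-f\otimes 1$ is nilpotent in $P$, this is the same as inverting $f\otimes1$. The fact is now the universal property of localization.

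Thus any operator $M\to N$ induces an operator $M_f\to N_f$. By uniqueness, this respects sums and composites and commutes with the maps of a Čech complex. So
$$\mathcal F(M)=M_f\qquad\text{and}\qquad \mathcal F(M)=H^i_I(M)$$
are additive functors on the category of $R$-modules *with differential operators as morphisms*. For $M=R$, this is the usual $D_R$-module structure on $\mathcal F(R)$.

### The corner

Let $E$ be the ring of differential operators from the **$R$-module** $S$ to itself. Let $e\in E$ be the projection of $S=R\oplus C$ onto $R$. Let $\mathcal F$ be either functor above, so that $\mathcal F(S)$ is an $E$-module.

An operator over $S$ is in particular an operator over $R$, so
$$D_S\subseteq E.$$
By uniqueness of extensions, the resulting action of $D_S$ on $\mathcal F(S)$ is the usual action on $S_f$ or $H^i_{IS}(S)$.

The inclusions and projections of $R\oplus C$ have order zero. Hence $E$ is a ring of $2\times2$ matrices of operators, acting on $\mathcal F(S)=\mathcal F(R)\oplus \mathcal F(C)$. Its upper left corner is $D_R$, acting on $\mathcal F(R)$:
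$$eEe=D_R,\qquad e\,\mathcal F(S)=\mathcal F(R). \tag{3}$$

**Proof of Theorem A.** Let $V$ be a $D_R$-submodule of $\mathcal F(R)$. Since $V=eV$, (3) gives
$$V\subseteq e(D_SV)\subseteq (eEe)V=V .$$
So $V$ can be recovered from $D_SV$. The map $V\mapsto D_SV$ therefore takes strict chains of $D_R$-submodules of $\mathcal F(R)$ to strict chains of $D_S$-submodules of $\mathcal F(S)$. This proves both inequalities, and (R1) gives finiteness. ∎

**Proof of Theorem B.** Take any equation (1) over $S$. Since $e$ is $K$-linear and fixes every $f^t$,
$$\big(e\,\delta(t)\,e\big)f^{t+1}=b(t)f^t\qquad(t\in\mathbb Z).$$
By (3), $e\,\delta(s)\,e\in D_R[s]$. So every $b$ that works for $S$ works for $R$. With (R2), this proves existence over $K$ and the divisibility statement. By the lemma in Section 4, we may take $0\ne b\in\mathbb Q[s]$.

Choose $m\ge0$ such that $b(t)\neq0$ for all integers $t<-m$. By (1) and descending induction, $f^t\in D_Rf^{-m}$ for all $t\le -m$. Hence $R_f=D_Rf^{-m}$. ∎

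*Remark.* The proof of Theorem A applies unchanged to any $R$-module summand $M$ of $S$, such as a module of covariants of a linearly reductive group. The modules $M_f$ and $H^i_I(M)$ satisfy the same length bounds over the ring of differential operators of $M$.

## 3. A dual basis: Theorem C

Let $q$ range over the powers of the characteristic $p$. For a ring $T$, let $\mathcal C^q_T$ be the set of additive maps $\varphi:T\to T$ with $\varphi(a^qx)=a\varphi(x)$. For an ideal $J$, let $\mathcal C^q_TJ$ be the ideal $\sum_{\varphi\in\mathcal C^q_T}\varphi(J)$.

The rings $S$ and $R$ are strongly $F$-regular [HH]. For such a ring $T$, the test ideals are given by the formula
$$\tau_T(J^\lambda)=\sum_q\mathcal C^q_T\,J^{\lceil\lambda q\rceil},$$
in which the summands increase with $q$ [BMS, TT]. This is also the definition used in [AHN]. A number $\lambda>0$ is an *$F$-jumping number* of $J$ if $\tau_T(J^\mu)\neq\tau_T(J^{\lambda})$ for all $0<\mu<\lambda$. The $F$-pure threshold of a nonzero proper ideal is its smallest $F$-jumping number [TW].

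**Proposition.** *For every ideal $J\subseteq R$ and every $q$,*
$$\mathcal C^q_RJ=\sum_{\psi\in\operatorname{Hom}_R(S,R)}\psi\big(\mathcal C^q_S(JS)\big).$$

*Proof.* The right side is additively generated by the elements $\psi(\varphi(ag))$ with $\varphi\in\mathcal C_S^q$, $a\in S$ and $g\in J$. The map $r\mapsto\psi(\varphi(ar))$ belongs to $\mathcal C^q_R$. This proves $\supseteq$.

By (R4) and $F$-finiteness, $S$ is a finitely generated projective module over its subring of $q$-th powers. A dual basis gives finitely many $a_j\in S$ and $\varphi_j\in\mathcal C^q_S$ such that
$$x=\sum_j a_j\,\varphi_j(x)^q\qquad\text{for all }x\in S.$$
(Such expansions are used in [BMS] to compute test ideals in $S$.)

Let $e:S\to R$ be the projection. Given $\theta\in\mathcal C_R^q$, the maps $\psi_j(y)=\theta\big(e(a_jy^q)\big)$ are $R$-linear maps $S\to R$. For $g\in J$,
$$\theta(g)=\theta(e(g))=\sum_j\psi_j\big(\varphi_j(g)\big).$$
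This proves $\subseteq$. ∎

**Proof of Theorem C.** Take $J=I^{\lceil\lambda q\rceil}$ and sum over $q$. This gives (2). In particular, $\tau_S((IS)^\mu)=\tau_S((IS)^\lambda)$ implies $\tau_R(I^\mu)=\tau_R(I^\lambda)$. So every $F$-jumping number of $I$ is one of $IS$. The remaining assertions follow from (R3). ∎

*Remark.* The sum in (2) cannot be replaced by contraction to $R$. Take $R=\mathbb F_p[x^2]\subseteq S=\mathbb F_p[x]$, $I=x^2R$ and $\lambda=1/2$. The test ideal in $S$ is $xS$, which contracts to $I$. The test ideal in $R$ is $R$. This agrees with (2), since some $R$-linear map $S\to R$ sends $x$ to $1$.

## 4. Rational coefficients

This section concerns only $S$. It is needed only to pass from $K[s]$ to $\mathbb Q[s]$ in Theorem B.

**Lemma.** *Let $S$ be a polynomial or formal power series ring over a field $K$ of characteristic zero. The Bernstein–Sato polynomial $b$ of a nonzero $f\in S$ has a nonzero multiple in $\mathbb Q[s]$.*

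*Proof.* It suffices to show that every derivation $\xi$ of $K$ kills the coefficients of $b$. Indeed, an element transcendental over $\mathbb Q$ belongs to a transcendence basis, and the corresponding partial derivative extends to $K$. So the coefficients of $b$, and hence its roots, will be algebraic over $\mathbb Q$. The product of the minimal polynomials of the roots, taken with multiplicity, is then the required multiple.

For $k\in\mathbb Z$, let $M_k$ be the set of functions $\mathbb Z\to S_f$ of the form $t\mapsto\delta(t)f^{t+k}$ with $\delta\in D_S[s]$. It is a $K[s]$-module, with $s$ acting as multiplication by $t$. By definition, $b$ generates the annihilator of $M_0/M_1$. Shifting $t$ gives
$$b(s+k)M_k\subseteq M_{k+1}\subseteq M_k. \tag{4}$$

Let $\xi$ act coefficientwise on $S$ and $K[s]$, by the quotient rule on $S_f$, and pointwise on functions. It commutes with the partial derivatives. These generate $D_S$ together with $S$, so $[\xi,D_S]\subseteq D_S$. Since $\xi(f^{t+k})=(t+k)\,\xi(f)f^{t+k-1}$, we obtain
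$$\xi M_k\subseteq M_{k-1}. \tag{5}$$

Choose $k\geq1$ so large that $u=b(s-k-1)\,b(s+k)$ is coprime to $b$. Let $c\in K[s]$ generate the annihilator of $M_{-k}/M_k$. It is a multiple of $b$, because $M_0/M_1$ is a subquotient. By (4), $c\ne0$ and $uc\,M_{-k-1}\subseteq M_{k+1}$. For $v\in M_{-k}$, the Leibniz rule and (5) give
$$\xi(uc)\,v=\xi(uc\,v)-uc\,\xi(v)\in M_k .$$
Thus $c$ divides $\xi(uc)$, and hence divides $u\,\xi(c)$.

Let $\pi$ be a monic irreducible factor of $b$. Write $c=\pi^mh$ with $m\geq1$ and $\pi\nmid h$. From $\pi^m\mid u\,\xi(c)$ we get $\pi\mid m\,u\,h\,\xi(\pi)$, so $\pi\mid\xi(\pi)$. Since $\pi$ is monic, $\xi(\pi)$ has smaller degree, and therefore $\xi(\pi)=0$. This holds for every such factor, so $\xi(b)=0$. ∎
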